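\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}
\title{On the probability of a Condorcet winner for any number of voters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Suppose that $2k-1$ voters rank $n$ alternatives independently and uniformly at random. Sauermann showed that for fixed $k$ a Condorcet winner exists with probability $C_kn^{-(k-1)/k}+O_k((\ln n)^{1/k}/n)$. We remove the assumption that $k$ is fixed. For all $n$ and $k$ the probability is
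\[C_k\, n^{-(k-1)/k}\,\Lambda\Big(\frac{\ln n}{k}\Big)+O\Big(\frac1n\Big),\]
where $\Lambda$ is an explicit function and the implied constant is absolute. We also show that $C_k\sim\frac{2e^2}{9}\sqrt{3\pi k}$. As $n\to\infty$, this determines the probability asymptotically however the number of voters behaves. Sauermann's main term is correct precisely when $k=o(\ln n)$, and the probability is asymptotic to $\sqrt{8\pi\ln n}/n$ precisely when $k/\ln n\to\infty$. For fixed $k$ we find the exact second-order term. We also prove uniform asymptotic formulas for even numbers of voters, both for strict and for weak Condorcet winners.
\end{abstract}

\section{Introduction}

A jury has to award a prize to one of many books. The jurors would like to pick a book that a majority of them prefers to each of its competitors, but there may be no such book. How likely are they to find one, and how does the answer change when the jury is enlarged?

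Formally, each of $m$ voters has a ranking of the same $n$ alternatives. An alternative $A$ is a \emph{Condorcet winner} if, for each $B\neq A$, more than $m/2$ voters rank $A$ above $B$. We work in the \emph{impartial culture}, where the rankings are independent and uniformly random, and we write $P(n,m)$ for the probability that a Condorcet winner exists. The study of $P(n,m)$ goes back to Garman and Kamien \cite{GK} and to Niemi and Weisberg \cite{NW}. Its asymptotic behavior is known in two extreme situations.

In the first, the number of voters is fixed. For $1\le r<m$, let $\sigma_r$ be the $r$-th elementary symmetric polynomial in $m$ variables, and put
\[C_{r,m}=\int_{[0,\infty)^m}e^{-\sigma_r(z)}\diff z,\qquad C_k=C_{k,2k-1}.\]
These integrals are finite \cite[Lemma 3]{Sau}. Extending a result of May \cite{May} for three voters, Sauermann \cite[Theorem 1]{Sau} proved that for fixed $k$
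\begin{equation}\label{eq-sau}
P(n,2k-1)=C_k\,n^{-(k-1)/k}+O_k\big((\ln n)^{1/k}/n\big).
\end{equation}
Berchenko and Liu \cite{BL} have since studied the size of the Smith set in the same regime.

In the second situation, the number of voters tends to infinity first. Then $P(n,m)$ converges to
\begin{equation}\label{eq-gauss}
P(n,\infty)=\frac{n}{\sqrt\pi}\int_{-\infty}^{\infty}\Phi(y)^{n-1}e^{-y^2}\diff y,
\end{equation}
where $\Phi$ is the standard normal distribution function (see \cite{NW,KR}, and \cite{CDNPR} for refinements with $n$ fixed). This limit is $n^{-1+o(1)}$, see Mossel \cite{Mos}. More precisely, the formula for Gaussian orthant probabilities in \cite[Appendix A.2]{TKM}, with correlation $1/3$, gives $P(n,\infty)\sim\sqrt{8\pi\ln n}/n$.

To our knowledge, the only previous estimate of this kind in which both parameters grow is due to Pittel \cite[Theorem 1.1(a)]{Pit}. He showed that $P(n,m)=P(n,\infty)+O(n^2m^{-1/2})$ for $m\gg n^4$, and asked whether this condition can be relaxed.\footnote{Part (b) of the same theorem states that $P(n,\infty)$ decays faster than any power of $n$. This is incompatible with \cite{Mos,TKM} and with our results. We do not use any result of \cite{Pit}.} His error term is smaller than the main term only when $m$ is at least about $n^6$. Recently, Kim and Shin \cite{KS} proved Kelly's conjectures that $P(n,2k-1)$ decreases in both $n$ and $k$.

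Our main result covers all $n$ and $k$ with a single formula. For $\lambda>0$, let $\theta>0$ be the unique solution of $\theta\coth(\theta/2)=\lambda+2$, and for $a\in\{0,\frac12,1\}$ define
\begin{equation}\label{eq-Lambda}
\Lambda_a(\lambda)=\frac{(1-e^{-\theta})^4}{1-2\theta e^{-\theta}-e^{-2\theta}}\cdot\exp\Big(-\frac{4a\theta}{e^\theta-1}\Big).
\end{equation}
The function $\Lambda_{1/2}$ increases from $0$ to $1$, and it equals $1-O(e^{-\lambda})$.

\begin{theorem}\label{thm-main}
For all $n\ge3$ and $k\ge2$, writing $\mu=\min\{k,\ln n\}$, we have
\[P(n,2k-1)=C_k\,n^{-(k-1)/k}\,\Lambda_{1/2}\Big(\frac{\ln n}{k}\Big)+O\Big(\frac{\ln\mu}{n\sqrt\mu}\Big).\]
Moreover, $C_k=\frac{2e^2}{9}\sqrt{3\pi k}\,\big(1+O(\frac{\ln k}{k})\big)$. Both implied constants are absolute.
\end{theorem}

The error term is always $O(1/n)$, so for fixed $k$ we recover (\ref{eq-sau}) without the logarithm. Relative to the main term, the error is $O(\ln\ln n/\ln n)$ uniformly in $k$. Its order is attained at both ends of the range, for $k=2$ and for $k\to\infty$ (see the end of Section \ref{sect-few}). The theorem locates the transition between the two classical situations at $k\asymp\ln n$.

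\begin{corollary}\label{coro}
For all $n\ge3$ and $k\ge2$ we have $P(n,2k-1)\asymp n^{-(k-1)/k}\sqrt{\min\{k,\ln n\}}$. If $n\to\infty$ and $k=k(n)\ge 2$ is arbitrary, then
\begin{itemize}
\item[(i)] $P(n,2k-1)\sim C_kn^{-(k-1)/k}$ if and only if $k/\ln n\to0$;
\item[(ii)] $P(n,2k-1)\sim\sqrt{8\pi\ln n}/n$ if and only if $k/\ln n\to\infty$.
\end{itemize}
\end{corollary}

For a fixed number of voters, the error in (\ref{eq-sau}) has order exactly $1/n$, and we can identify its coefficient.

\begin{theorem}\label{thm-second}
For fixed $k\ge2$ we have
\[P(n,2k-1)=C_k\,n^{-(k-1)/k}-\frac{D_k}{n}+O_k\big(n^{-1-1/(10k)}\big),\qquad\text{where }D_k=\frac{4k-2}{k+1}\,C_{k-1,2k-2}.\]
\end{theorem}

For example, $P(n,3)=\frac12\pi^{3/2}n^{-1/2}-(2+o(1))/n$.

With an even number of voters there can be ties. We then call $A$ a \emph{weak Condorcet winner} if, for each $B\ne A$, at least half of the voters rank $A$ above $B$. Let $P^{\mathrm w}(n,m)$ be the probability that a weak Condorcet winner exists.

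\begin{theorem}\label{thm-even}
As $n\to\infty$, uniformly in $k\ge2$,
\begin{align*}
P(n,2k)&=C_{k,2k}\,n^{-1}\,\Lambda_0\Big(\frac{\ln n}{k}\Big)\Big(1+O\Big(\frac{\ln\ln n}{\ln n}\Big)\Big),\\
P^{\mathrm w}(n,2k)&=C_{k+1,2k}\,n^{-(k-1)/(k+1)}\,\Lambda_1\Big(\frac{\ln n}{k+1}\Big)\Big(1+O\Big(\frac{\ln\ln n}{\ln n}\Big)\Big).
\end{align*}
Moreover, both $C_{k,2k}$ and $e^{-4}C_{k+1,2k}$ are of the form $\frac29\sqrt{3\pi k}\,(1+O(\frac{\ln k}{k}))$.
\end{theorem}

The remaining cases are trivial: $P(n,1)=P^{\mathrm w}(n,2)=1$ and $P(n,2)=1/n$.

As in \cite{Sau} (see also \cite{MB}), we start from an integral over $[0,1]^m$. We then shift the log-odds of all coordinates by a common amount, which is the exponential tilting of large deviation theory. Kim and Shin \cite{KS} use the same shift in their monotonicity proofs, and they observe that its Jacobian is essentially the square of a tie probability. We parametrize each orbit of the shift by its point on a suitable central slice of the cube. This turns the small probability that we want to estimate into an expectation which is governed by typical points of the slice.

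\textit{Notation and Organization.} Implied constants in $O(\cdot)$ and $\asymp$ are absolute unless a subscript indicates otherwise, and ``large'' means larger than a suitable absolute constant. We write $\int\gamma$ for $\int_0^1\gamma(u)\diff u$. In Section \ref{sect-main} we deduce Theorems \ref{thm-main} and \ref{thm-even} and Corollary \ref{coro} from two propositions. The proposition for few voters is proved in Section \ref{sect-few}, along with Theorem \ref{thm-second}. The proposition for many voters and all lemmas are proved in Section \ref{sect-lemmas}.

\section{The probability of a Condorcet winner for an arbitrary number of voters}\label{sect-main}

Throughout, $r$ and $m$ are integers with $1\le r<m$ and $a:=r-m/2\in\{0,\frac12,1\}$, and we write $\Lambda=\Lambda_a$. Call an alternative \emph{unbeaten} if no other alternative is ranked above it by $r$ or more voters. For $a\in\{0,\frac12\}$ this means being a Condorcet winner, and for $a=1$ it means being a weak Condorcet winner. Let $W(n)$ be the expected number of unbeaten alternatives. Since Condorcet winners are unique, $W(n)=P(n,m)$ for $a\in\{0,\frac12\}$.

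Let every voter give every alternative an independent uniform score in $[0,1]$, with smaller scores being better. For $x\in[0,1]^m$, let $S_x$ be a sum of independent Bernoulli variables with means $x_1,\dots,x_m$, and let $Q(x)=\PP(S_x\ge r)$. An alternative with score vector $x$ is beaten by each other alternative independently with probability $Q(x)$. Hence
\begin{equation}\label{eq-W}
W(n)=n\int_{[0,1]^m}(1-Q(x))^{n-1}\diff x=\int_0^1n(1-q)^{n-1}f(q)\diff q,
\end{equation}
where $f$ is the density of $Q(x)$ for uniformly random $x$. We now derive a formula for $f$.

For $u\in(0,1)$ and $s\in\mathbb R$, define
\[x_s(u)=\frac{ue^{-s}}{1-u+ue^{-s}},\qquad g_s(u)=us+\ln(1-u+ue^{-s}).\]
Then $\partial_sg_s=u-x_s$ and $\partial_sx_s=-x_s(1-x_s)$. Let $\Sigma=\{p\in(0,1)^m: p_1+\dots+p_m=r\}$, with the measure $\diff p=\diff p_1\cdots\diff p_{m-1}$ of total mass $\omega$. For $p\in\Sigma$ put
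\[V=\sum_ip_i(1-p_i),\qquad b_j=\PP(S_p=j),\qquad \Psi(s)=\sum_ig_s(p_i),\qquad h(s)=\sum_{j\ge0}b_{r+j}e^{-js}.\]
We use two classical facts. If a sum of independent Bernoulli variables has an integer mean, then this mean is a mode \cite{Dar} and a median \cite{JS}. Thus
\begin{equation}\label{eq-mode}
b_r=\max_jb_j\ge\frac1{m+1}\qquad\text{and}\qquad h(0)\ge\frac12.
\end{equation}

The map $x_s$ lowers log-odds by $s$. Therefore, setting $x_i=x_s(p_i)$ defines a bijection $(p,s)\mapsto x$ from $\Sigma\times\mathbb R$ to $(0,1)^m$. We have $\PP(S_x=j)=b_je^{-js}/\prod_i(1-p_i+p_ie^{-s})$, and so
\begin{equation}\label{eq-Q}
Q(x)=e^{-\Psi(s)}h(s),\qquad L(s):=-\partial_s\ln Q=\Psi'(s)-\frac{h'(s)}{h(s)}=\EE[S_x\mid S_x\ge r]-\EE S_x\in(0,m].
\end{equation}
To compute the Jacobian, note that
\[\diff x_i=\frac{e^{-s}}{(1-p_i+p_ie^{-s})^2}\big(\diff p_i-p_i(1-p_i)\diff s\big),\]
and that the $m$ forms in the last bracket add up to $-V\diff s$. Hence
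\[\diff x=Ve^{2as-2\Psi(s)}\diff p\diff s=Ve^{2as}\,\frac{Q^2}{h^2}\diff p\diff s.\]
For $q\in(0,1)$ we always write
\[\ell=\ln(1/q),\qquad\lambda=\ell/r,\]
and we let $t=t(p,q)$ be the unique value of $s$ at which $Q=q$. Changing variables from $s$ to $q$ gives $\diff x=q^{m/r-1}F\diff p\diff q$, and thus
\begin{equation}\label{eq-f}
f(q)=\omega\,q^{m/r-1}\,\EE F,\qquad\text{where }F=\frac{Ve^{2a(t-\lambda)}}{h(t)^2L(t)}.
\end{equation}
Here and below, the expectation is over a uniformly random $p\in\Sigma$.

We will compare $F$ with its limit as $q\to0$. Define
\[U=\prod_i(1-p_i)^{-2a/r},\qquad F_\infty=\frac Vr\,b_r^{-2+2a/r}\,U,\qquad c=\omega\,\EE F_\infty .\]
By (\ref{eq-Q}), with $x_i=x_t(p_i)$, we have $e^{r(t-\lambda)}=h(t)\prod_i\frac{1-x_i}{1-p_i}$. Therefore
\begin{equation}\label{eq-ratio}
\frac{F}{F_\infty}=\Big(\frac{h(t)}{b_r}\Big)^{-2+2a/r}\cdot\frac{r}{L(t)}\cdot\prod_i(1-x_i)^{2a/r}.
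\end{equation}

We need three lemmas, whose proofs are postponed to Section \ref{sect-lemmas}. The first one concerns the functions
\[\phi(s)=2\int g_s=s-2+\frac{2s}{e^s-1}=s\coth\frac s2-2,\qquad \alpha(s)=\frac{1-e^{-s}}{\phi'(s)},\]
and, by (\ref{eq-Lambda}),
\begin{equation}\label{eq-J}
J(s):=\ln\Lambda(\phi(s))=2\ln(1-e^{-s})-\ln\phi'(s)-\frac{4as}{e^s-1}.
\end{equation}
Let $\rho(s)=e^{-s}$ if $a=\frac12$, and $\rho(s)=(1+s)e^{-s}$ otherwise.

\begin{lemma}\label{lem-Lambda}
Let $s>0$ and $\lambda=\phi(s)$.
\begin{itemize}
\item[(i)] We have $s-2\le\lambda\le s$ and $\phi'(s)\asymp\Lambda(\lambda)\asymp\min\{s,1\}\asymp\sqrt{\min\{\lambda,1\}}$.
\item[(ii)] For $j=1,2$ we have $J^{(j)}(s)=O(\rho(s)/\min\{s,1\}^j)$. In particular, $\Lambda'(\lambda)=O(\rho(\lambda)/\Lambda(\lambda))$. The functions $\alpha-1$, $\alpha'$ and $\alpha''$ are $O((1+s)e^{-s})$.
\item[(iii)] We have $\Lambda(\lambda)=1+O(\rho(\lambda))$, and $\Lambda_{1/2}(\lambda)=1-4e^{-2-\lambda}+O((1+\lambda)^2e^{-2\lambda})$.
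\item[(iv)] The function $\Lambda_{1/2}$ is strictly increasing. The ratio $e^{\lambda+2}\Lambda_{1/2}(\lambda)/(3\sqrt{6\lambda})$ is larger than $1$, and tends to $1$ as $\lambda\to0$.
\end{itemize}
\end{lemma}

The second lemma says that the coordinates of $p$ behave almost like independent uniform variables. For a function $\gamma$ on $(0,1)$, put
\[\st{\gamma}=\frac1r\sum_i\gamma(p_i)-2\int\gamma .\]
Note that $\st{u}=0$ on $\Sigma$. Let $w(u)=1-\ln(1-u)$, and call a deterministic function $\beta$ \emph{tame} if $\beta=O(w)$.

\begin{lemma}\label{lem-slice}
We have $\omega=\sqrt{6/(\pi m)}\,(1+O(1/m))$, and $p_1$ has density $O(1)$. If $m$ is large, then for square-integrable $\gamma$ and $\beta$ we have
\begin{equation}\label{eq-moments}
\EE\st{\gamma}=O\Big(\frac1m\int|\gamma|\Big),\qquad \EE\big[\st{\gamma}\st{\beta}\big]=O\Big(\frac1m\int|\gamma\beta|+\frac1m\int|\gamma|\int|\beta|\Big),
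\end{equation}
and for tame $\beta$ we have $\st{\beta}=O(\sqrt{\ln m/m})$ with probability $1-O(m^{-1000})$.
\end{lemma}

The third lemma allows us to discard unlikely events.

\begin{lemma}\label{lem-crude}
Let $q\le1/4$. Then $t>0$ and $V/L(t)\le1/(1-e^{-t})$ for every $p\in\Sigma$. Furthermore, every event $\mathcal B\subseteq\Sigma$ satisfies $\EE[(F+F_\infty)1_{\mathcal B}]=O(m^5\,\PP(\mathcal B)^{1/5})$.
\end{lemma}

In particular $0<c<\infty$. The following two propositions estimate $f$ for many and for few voters. In the proofs we write $\mu=\min\{m,\ell\}$.

\begin{proposition}\label{prop-many}
We have $c=\frac19e^{4a}\sqrt{6\pi m}\,(1+O(\frac{\ln m}m))$, and hence $c\asymp\sqrt m$. If $\ell$ is large and $\lambda\le100\ln m$, then
\[f(q)=c\,q^{m/r-1}\Lambda(\lambda)\Big(1+O\Big(\rho(\lambda)\frac{\ln\mu}{\mu}\Big)\Big).\]
\end{proposition}

\begin{proposition}\label{prop-few}
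We have $C_{r,m}=c\,\Gamma(m/r)$. For $\lambda\ge10$ we have
\begin{equation}\label{eq-few1}
f(q)=q^{m/r-1}\big(c+O(m^5e^{-\lambda/10})\big).
\end{equation}
If $(r,m)=(k,2k-1)$, then for almost every $q$ with $\lambda\ge10$ we have
\begin{equation}\label{eq-few2}
f(q)=c\,q^{1-1/k}-D_kq+O(m^6e^{-\lambda/10}q).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-even}]
Since $\Gamma(m/r)=1+O(1/m)$, the statements about the constants $C_{r,m}$ follow from the two propositions. For bounded $n$ both terms in Theorem \ref{thm-main} are $O(1)$, so we may assume that $n$ is large.

Define $\mathcal E(\ell)=e^{-\lambda}(\ln\mu)/\mu$ if $a=\frac12$, and $\mathcal E(\ell)=(\ln\ell)/\ell$ otherwise. We claim that for almost every $q$ with $\ell$ large,
\begin{equation}\label{eq-density}
f(q)=c\,q^{m/r-1}\Lambda(\lambda)\big(1+O(\mathcal E(\ell))\big).
\end{equation}
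For $\lambda\le100\ln m$ this follows from Proposition \ref{prop-many}, because $(1+\lambda)\mu\asymp\ell$. So let $\lambda>100\ln m$, in which case $\mu=m$. If $a\ne\frac12$, then both $m^5e^{-\lambda/10}$ and $\rho(\lambda)$ are $O(1/\ell)$, and (\ref{eq-density}) follows from (\ref{eq-few1}) and Lemma \ref{lem-Lambda}(iii). If $a=\frac12$, then the asymptotic formula for $c$, applied to the pairs $(k,2k-1)$ and $(k-1,2k-2)$, gives $D_k/c=4e^{-2}+O(\ln m/m)$. Hence (\ref{eq-few2}) becomes
\[f(q)=c\,q^{1-1/k}\big(1-4e^{-2-\lambda}+O(e^{-\lambda}\ln m/m)\big),\]
and (\ref{eq-density}) again follows from Lemma \ref{lem-Lambda}(iii).

Now let $\lambda_n=(\ln n)/r$ and $\mathcal E_n=\mathcal E(\ln n)$. Consider $q\le n^{-1/2}$ and put $y=nq$. Every $\lambda'$ between $\lambda$ and $\lambda_n$ satisfies $\lambda'\ge\lambda_n/2$ and $e^{-\lambda'}\le(1+y)e^{-\lambda_n}$. Also, $|\lambda-\lambda_n|=|\ln y|/r$ and $r\Lambda(\lambda_n)^2\asymp\min\{m,\ln n\}$. Thus $\mathcal E(\ell)=O((1+y)\mathcal E_n)$, and Lemma \ref{lem-Lambda}(ii) gives
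\[\Lambda(\lambda)=\Lambda(\lambda_n)\big(1+O((1+y)|\ln y|\,\mathcal E_n)\big).\]
Therefore
\[f(q)=c\,q^{m/r-1}\Lambda(\lambda_n)\big(1+O((1+y)(1+|\ln y|)\,\mathcal E_n)\big).\]
We insert this into (\ref{eq-W}). For the error term we use $(1-q)^{n-1}\le e^{-y/2}$, and for the main term we use
\begin{equation}\label{eq-beta}
\int_0^1n(1-q)^{n-1}q^{v-1}\diff q=\Gamma(v)\,n^{1-v}\big(1+O(1/n)\big)\qquad(1\le v\le3).
\end{equation}
The range $q>n^{-1/2}$ contributes $O(ne^{-\sqrt n/2})$ to (\ref{eq-W}) and to (\ref{eq-beta}), which is negligible. We obtain
\begin{equation}\label{eq-final}
W(n)=C_{r,m}\,n^{1-m/r}\Lambda(\lambda_n)\big(1+O(\mathcal E_n)\big),\qquad C_{r,m}\Lambda(\lambda_n)\asymp\sqrt{\min\{m,\ln n\}}.
\end{equation}
For $a=\frac12$ we have $n^{1-m/r}e^{-\lambda_n}=1/n$, so this is Theorem \ref{thm-main}. For $a=0$ it is the first formula of Theorem \ref{thm-even}.

Finally, let $a=1$ and $n'=\lfloor n/2\rfloor$. The probability that two given alternatives are both unbeaten is at most
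\[\iint\big(1-\max\{Q(x),Q(x')\}\big)^{n-2}\diff x\diff x'\le\Big(\int(1-Q(x))^{(n-2)/2}\diff x\Big)^2\le\Big(\frac{W(n')}{n'}\Big)^2.\]
By Bonferroni's inequalities, $P^{\mathrm w}(n,m)=W(n)-O(W(n')^2)$. As $m/r\ge4/3$, (\ref{eq-final}) gives $W(n')\asymp W(n)=O(n^{-1/3}\sqrt{\ln n})$. This proves the second formula of Theorem \ref{thm-even}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
For large $n$, the order of magnitude is given by (\ref{eq-final}). For bounded $n$ it suffices to note that $W(n)\ge n2^{1-n}$, by Jensen's inequality and $\int Q=\frac12$.

By (\ref{eq-final}), the ratio of the two sides in (i) is asymptotic to $\Lambda_{1/2}(\lambda_n)$. By Lemma \ref{lem-Lambda}, this tends to $1$ if and only if $\lambda_n\to\infty$. The ratio in (ii) is of order $e^{\lambda_n}/\sqrt{\lambda_n}$ for $\lambda_n\ge1$. If $\lambda_n$ is bounded, then $k\to\infty$, and the ratio is asymptotic to $e^{\lambda_n+2}\Lambda_{1/2}(\lambda_n)/(3\sqrt{6\lambda_n})$. So (ii) follows from Lemma \ref{lem-Lambda}(iv).
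\end{proof}

\section{The second-order term for few voters}\label{sect-few}

In this section we prove Proposition \ref{prop-few} and Theorem \ref{thm-second}. The second-order term will come from the divergence theorem.

\begin{proof}[Proof of Proposition \ref{prop-few}]
Let $\lambda\ge10$. Since $rt\ge\Psi(t)=\ell+\ln h(t)\ge\ell-\ln(m+1)$, we have $t\ge\lambda-2$. By (\ref{eq-mode}), it follows that $h(t)/b_r=1+O(e^{-\lambda})$ and $h'(t)/h(t)=O(e^{-\lambda})$.

Let $\mathcal B$ be the event that $1-p_i<e^{-\lambda/2}$ for some $i$. By Lemma \ref{lem-slice}, $\PP(\mathcal B)=O(me^{-\lambda/2})$. Outside $\mathcal B$ we have $x_i\le e^{2-\lambda/2}$ for all $i$, and so $L(t)\ge r/2$ and
\[L(t)=r-\sum_ix_i+O(e^{-\lambda})=r\big(1+O(e^{-\lambda/2})\big).\]
Thus (\ref{eq-ratio}) gives $F=F_\infty(1+O(e^{-\lambda/2}))$ outside $\mathcal B$. Together with (\ref{eq-f}), Lemma \ref{lem-crude} and $\omega=O(m^{-1/2})$, this proves (\ref{eq-few1}).

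Next, fix $r$ and $m$ and let $y\to\infty$. By (\ref{eq-few1}), we have $y^{m/r}\int e^{-yQ}\diff x\to c\,\Gamma(m/r)$. On the other hand, substitute $x=y^{-1/r}z$. Then $yQ(x)\to\sigma_r(z)$. Moreover, $Q\ge\sigma_r/\binom mr$, because $Q$ is at least as large as each monomial of $\sigma_r$. By dominated convergence the same limit equals $C_{r,m}$.

It remains to prove (\ref{eq-few2}), so let $(r,m)=(k,2k-1)$. Let $Q^+(x)=\PP(S_x\ge k+1)$, and let $f^+$ be the density of the image of the measure $Q^+\diff x$ under $Q$. As $Q^+/Q=1-b_r/h$, the change of variables leading to (\ref{eq-f}) gives
\[f^+(q)=\omega\,q^2\,\EE\Big[\frac{V}{h(t)^2L(t)}\cdot\frac{e^t(h(t)-b_r)}{h(t)}\Big].\]
We have $e^t(h(t)-b_r)=b_{r+1}+O(b_re^{-\lambda})$. So the expression in the expectation is always $O(m^2)$ by Lemma \ref{lem-crude}, and outside $\mathcal B$ it equals $Vb_{r+1}/(rb_r^3)+O(m^2e^{-\lambda/2})$. Hence
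\[f^+(q)=q^2\big(c^++O(m^3e^{-\lambda/2})\big)\]
for some $c^+$ depending only on $k$.

We claim that, with $C'=C_{k-1,2k-2}$,
\begin{equation}\label{eq-cplus}
2c^+=\int_{[0,\infty)^m}\sigma_{k+1}e^{-\sigma_k}\diff z=\frac{m(k-1)}{k(k+1)}\,C'.
\end{equation}
For the second equality, write $z=(z',z_m)$. By symmetry we may replace $\sigma_{k+1}(z)$ by $\frac m{k+1}z_m\sigma_k(z')$. Since $\sigma_k(z)=\sigma_k(z')+z_m\sigma_{k-1}(z')$, integrating over $z_m$ leaves
\[\frac m{k+1}\int_{[0,\infty)^{2k-2}}\frac{\sigma_k(z')}{\sigma_{k-1}(z')^2}\,e^{-\sigma_k(z')}\diff z'.\]
Write $z'=yv$ with $v$ in the standard simplex, so that $\diff z'=y^{2k-3}\diff y\diff v$, and let $A=\int\sigma_{k-1}(v)^{-2}\diff v$. Integrating over $y$ shows that the last integral equals $A/k$, and also that $C'=A/(k-1)$. This proves the second equality in (\ref{eq-cplus}). The first one follows as above by computing the limit of $y^3\int Q^+e^{-yQ}\diff x$ in two ways, using $Q^+\le\sigma_{k+1}$ for the domination.

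Now let $G$ be the distribution function of $Q$, and let $\tilde Q$ and $\tilde G$ be the analogues of $Q$ and $G$ for the pair $(k-1,2k-2)$. On each face $x_i=1$ the function $Q$ restricts to $\tilde Q$. Furthermore, $\sum_ix_i\partial_iQ=k\,\PP(S_x=k)=k(Q-Q^+)$. For $\chi\in C^1[0,1]$, the divergence theorem for the vector field $\chi(Q(x))\,x$ therefore gives
\[\int_{[0,1]^m}\big(m\chi(Q)+k(Q-Q^+)\chi'(Q)\big)\diff x=m\int_{[0,1]^{m-1}}\chi(\tilde Q)\diff x .\]
If $\chi(1)=0$, this says that $\int_0^1\chi'\cdot(kqf-kf^+-mG+m\tilde G)\diff q=0$. As $\chi'$ is arbitrary, almost everywhere
\begin{equation}\label{eq-ode}
kqf(q)=mG(q)-B(q),\qquad\text{where }B=m\tilde G-kf^+.
\end{equation}
By (\ref{eq-few1}) for the pair $(k-1,2k-2)$, we have $\tilde G(q)=q^2(C'/2+O(m^5e^{-\lambda/10}))$. By (\ref{eq-cplus}), we have $mC'-2kc^+=D_k$. Hence $B(q)=q^2\big(D_k/2+O(m^6q^{1/(10k)})\big)$.

Equation (\ref{eq-ode}) says that $(q^{-m/k}G)'=-q^{-m/k-1}B/k$, and (\ref{eq-few1}) gives $q^{-m/k}G(q)\to ck/m$ as $q\to0$. Integrating, and using $m/k=2-1/k$, we find
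\[G(q)=\frac{ck}m\,q^{m/k}-\frac{D_k}2\,q^2+O(m^6e^{-\lambda/10}q^2).\]
Substituting this into (\ref{eq-ode}) gives (\ref{eq-few2}), since $m+1=2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}]
Insert (\ref{eq-few2}) into (\ref{eq-W}), and apply (\ref{eq-beta}) with $v=2-\frac1k$, $v=2$ and $v=2+\frac1{10k}$. The range $q>e^{-10k}$ contributes an exponentially small amount.
\end{proof}

We can now see that the error term in Theorem \ref{thm-main} is attained. For fixed $k$, by Theorem \ref{thm-second} and Lemma \ref{lem-Lambda}(iii), the error equals $(4e^{-2}C_k-D_k+o(1))/n$. For $k=2$ the coefficient is $2e^{-2}\pi^{3/2}-2\ne0$.

At the other end, if $k\to\infty$ with $n$ fixed, then the main term tends to $\sqrt{8\pi\ln n}/n$ by Lemma \ref{lem-Lambda}(iv), while $P(n,2k-1)$ tends to (\ref{eq-gauss}). Substituting $q=1-\Phi(y)$ brings (\ref{eq-gauss}) into the form (\ref{eq-W}), with density $\sqrt2e^{-y^2/2}$. By the usual normal tail estimate, this density is $q\sqrt{8\pi\ell}\,\big(1-\frac{\ln\ell}{4\ell}+O(\frac1\ell)\big)$. So the limiting error has order exactly $\ln\ln n/(n\sqrt{\ln n})$ for large $n$.

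\section{Proofs of technical lemmas}\label{sect-lemmas}

\subsection{Proof of Lemmas \ref{lem-Lambda}, \ref{lem-slice} and \ref{lem-crude}}

\begin{proof}[Proof of Lemma \ref{lem-Lambda}]
We have $\phi(0)=\phi'(0)=0$ and $\phi''(s)=2\int x_s(1-x_s)>0$, and $0\le 2s/(e^s-1)\le2$. Near zero $\phi(s)=s^2/6+O(s^4)$ is analytic, and hence so are $\alpha(s)$ and $J(s)-\ln s$. Next,
\[\phi'(s)=\frac{1-2se^{-s}-e^{-2s}}{(1-e^{-s})^2}.\]
So for large $s$ the functions $\alpha$ and $J$ are convergent power series in $e^{-s}$ and $se^{-s}$, namely
\[\alpha(s)=1+O(se^{-s}),\qquad J(s)=(2-4a)se^{-s}-4e^{-s}+O(s^2e^{-2s}),\]
and these may be differentiated termwise. Together with $e^{-s}=e^{-\lambda-2}(1+O(se^{-s}))$, this gives (i), (ii) and (iii).

For $a=\frac12$ we have $e^{\lambda+2}\Lambda(\lambda)=4\sinh^2(s/2)/\phi'(s)$. Direct differentiation gives
\[\phi'=\coth\frac s2-\frac{s}{2\sinh^2(s/2)},\qquad\phi''=\frac{\phi}{2\sinh^2(s/2)}=1-\phi'\coth\frac s2,\]
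and thus $J'=2\coth(s/2)-\phi'-1/\phi'$. Since $s/2<\sinh(s/2)$, we have $\tanh(s/4)<\phi'<1$. Hence $\phi'+1/\phi'<\tanh(s/4)+\coth(s/4)=2\coth(s/2)$, that is, $J'>0$.

Finally, the inequality $y\coth y\le1+y^2/3$ gives $\phi\le s^2/6$. So $\phi''\le1/3$ and $\phi'\le s/3$. It follows that $4\sinh^2(s/2)/\phi'(s)>3s\ge3\sqrt{6\lambda}$, with asymptotic equality as $s\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-slice}]
Let $d_j$ be the density of a sum of $j$ independent uniform variables on $[0,1]$. By the local Edgeworth expansion \cite[Section XVI.2]{Fel}, we have $\sup d_j=O(j^{-1/2})$, and $d_j(j/2+y)=\sqrt{6/(\pi j)}\,(1+O(1/j))$ for $|y|\le2$. Now $\omega=d_m(r)>0$, and any $j<m$ coordinates of $p$ have joint density $d_{m-j}(r-u_1-\dots-u_j)/\omega$ on $(0,1)^j$. This density is $O(1)$ for $j\le\lceil m/2\rceil$. For large $m$ and $j\le2$ it is $1+O(1/m)$. As $m/r=2+O(1/m)$, expanding the sums gives (\ref{eq-moments}).

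For the last claim, split the coordinates into two halves. If the coordinates in one half were independent and uniform, then the variables $\beta(p_i)$ would have exponential tails. By Bernstein's inequality, $\sum(\beta(p_i)-\int\beta)$ over this half would then be $O(\sqrt{m\ln m})$ with probability $1-O(m^{-1000})$. Since each half has joint density $O(1)$, the same is true for $p\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-crude}]
At $s=0$ we have $Q=h(0)\ge1/2$. Since $q\le1/4$ and $L\le m$, it follows that $t\ge(\ln2)/m$. For $s\ge0$ we have $\Psi''(s)=\sum_ix_s(p_i)(1-x_s(p_i))\ge e^{-s}V$, and $\Psi'(0)=0$. Hence $L(t)\ge\Psi'(t)\ge V(1-e^{-t})$.

Also $1/(m+1)\le h(t)\le1$, and so $e^{2a(t-\lambda)}\le U$ by the identity preceding (\ref{eq-ratio}). Thus $F+F_\infty=O(m^3U)$. By H\"older's inequality, it suffices to show that $\EE U^{5/4}=O(m^{3/2})$.

The exponent $v=5a/(2r)$ satisfies $v\le\min\{5/6,5/m\}$. On the part of $\Sigma$ where $p_j$ is the smallest coordinate, we have $1-p_j\ge1-r/m\ge1/4$, and we integrate over the other $m-1$ coordinates. Summing over $j$ gives $\EE U^{5/4}\le4m\,\omega^{-1}(1-v)^{-(m-1)}=O(m^{3/2})$.
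\end{proof}

\subsection{Proof of Proposition \ref{prop-many}}

We need the following standard form of the local limit theorem.

\begin{lemma}\label{lem-llt}
If $p\in\Sigma$ and $V\ge1$, then $b_{r+j}=(2\pi V)^{-1/2}\big(1+O((1+j^2)/V)\big)$ for all integers $j$.
\end{lemma}

\begin{proof}
Let $\psi$ be the characteristic function of $S_p-r$, so that $b_{r+j}=\frac1{2\pi}\int_{-\pi}^\pi\operatorname{Re}(\psi(y)e^{-ijy})\diff y$. We have $|\psi(y)|^2\le\exp(-4V\sin^2(y/2))$, so the range $|y|>V^{-1/3}$ contributes $O(V^{-3/2})$. For $|y|\le V^{-1/3}$ we have $\ln\psi(y)=-Vy^2/2-iV_3y^3/6+O(Vy^4)$, with $V_3$ real and $|V_3|\le V$. Hence
\[\operatorname{Re}(\psi(y)e^{-ijy})=e^{-Vy^2/2}\big(1+O(j^2y^2+V^2y^6+Vy^4)\big),\]
and integrating gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-many}]
We may assume that $m$ is large. For the first claim this is clear, and for the second it follows from $\ell\le100m\ln m$.

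If $\beta$ is tame, then $\st\beta$ has bounded fourth moment, by Jensen's inequality and the bound on the density of $p_1$. So discarding an event of probability $O(m^{-1000})$ changes the expectation of $\st\beta$, or of a product of two such variables, by $O(m^{-500})$. By Lemma \ref{lem-crude}, it changes $\EE F$ and $\EE F_\infty$ by $O(m^{-195})$. These errors will be negligible, since $\rho(\lambda)\ge m^{-100}$.

\medskip\noindent\textit{Step 1: the constant $c$.}
We have $V=r(\frac13+\st{u(1-u)})$ and $U=\exp(4a-2a\st{\ln(1-u)})$. By Lemma \ref{lem-slice}, we may restrict to the event that $\st{u(1-u)}$ and $\st{\ln(1-u)}$ are $O(\sqrt{\ln m/m})$. Then $V\asymp m$, and Lemma \ref{lem-llt} gives $b_r^{-2+2a/r}=2\pi V(1+O(\ln m/m))$. Hence
\begin{equation}\label{eq-Finf}
F_\infty=\kappa\big(1+\st{\beta_0}+O(\ln m/m)\big),\qquad\text{where }\kappa=\frac{2\pi re^{4a}}9\text{ and }\beta_0=6u(1-u)-2a\ln(1-u).
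\end{equation}
By (\ref{eq-moments}) we obtain $\EE F_\infty=\kappa(1+O(\ln m/m))$. Multiplying by $\omega$ gives the formula for $c$.

\medskip\noindent\textit{Step 2: locating $t$.}
Let $\theta$ be the solution of $\phi(\theta)=\lambda$, and put
\[\tau=\min\{\theta,1\},\qquad\eta=\frac{\ln\mu}\mu,\qquad\rho=\rho(\lambda).\]
Then $m\tau^2\asymp\mu$ by Lemma \ref{lem-Lambda}(i). Also, $\eta$ is small and $\eta\ge\ln m/m$. From now on, $s$ ranges over $|s-\theta|\le\tau/2$.

Let $\xi_s(u)=\alpha(s)\,u\,x_s(u)$, which equals $(x_s(u)-e^{-s}u)/\phi'(s)$. Using $\st u=0$ and $2\int\ln(1-x_s)=-2s/(e^s-1)$, we have the exact identities
\begin{equation}\label{eq-exact}
\begin{gathered}
\Psi(s)=r\big(\phi(s)+\st{g_s}\big),\qquad\Psi'(s)=r\phi'(s)\big(1-\st{\xi_s}\big),\\
\frac1r\sum_i\ln(1-x_s(p_i))=\st{\ln(1-x_s)}-\frac{2s}{e^s-1}.
\end{gathered}
\end{equation}
There is a tame function $\beta_1$ with $\st{\beta_1}=-\st{g_\theta}/(\tau\phi'(\theta))$. Indeed, for $\theta\le1$ we have $g_\theta=O(\theta^2)$, and for $\theta>1$ we may replace $g_\theta$ by $g_\theta-\theta u=\ln(1-u+ue^{-\theta})$. The function $\xi_\theta$ is tame as well. We restrict further to the event that $\st{\beta_1}$ and $\st{\xi_\theta}$ are $O(\sqrt{\ln m/m})$, and hence $O(\sqrt\eta)$.

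By Lemma \ref{lem-llt} we have $b_{r+j}=b_r(1+O(j^2/m))$ for $j\ge1$, and by (\ref{eq-mode}) we have $b_{r+j}\le b_r$. Summing over $j$ gives
\begin{equation}\label{eq-h}
h(s)=\frac{b_r}{1-e^{-s}}\Big(1+O\Big(\frac{e^{-\lambda}}\mu\Big)\Big)\asymp\mu^{-1/2},\qquad\frac{h'(s)}{h(s)}=O\Big(\frac{e^{-\lambda}}\tau\Big).
\end{equation}
The increasing function $H=\Psi-\ln h-\ell$ has derivative $L$ and vanishes at $t$. By (\ref{eq-exact}), (\ref{eq-h}) and $|\Psi''|\le m$, we have
\[H(\theta)=-r\tau\phi'(\theta)\big(\st{\beta_1}+O(\eta)\big),\qquad L(s)=r\phi'(\theta)\big(1+O(\sqrt\eta+|s-\theta|/\tau)\big).\]
It follows first that $t-\theta=O(\tau\sqrt\eta)$, and then that
\begin{equation}\label{eq-t}
t-\theta=\tau\big(\st{\beta_1}+O(\eta)\big).
\end{equation}

\medskip\noindent\textit{Step 3: a dominating function.}
Let $\gamma_s=\xi_s+2a\ln(1-x_s)$, and denote derivatives in $s$ by dots. Define
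\[\nu=\rho-\ln(1-x_\theta)-x_\theta\quad\text{if }a=\tfrac12,\qquad\nu=\rho-\ln(1-x_\theta)\quad\text{otherwise}.\]
Then $\nu$ is tame and $x_\theta^2\le2\nu$. We claim that
\begin{equation}\label{eq-envelope}
\xi_s,\ \dot\xi_s=O(x_\theta),\qquad\gamma_s,\ \dot\gamma_s,\ \ddot\gamma_s=O(\nu).
\end{equation}
The $s$-derivatives of $x_s$, $\ln(1-x_s)$ and $x_s+\ln(1-x_s)$ are $-x_s(1-x_s)$, $x_s$ and $x_s^2$. So each of these three functions, together with its first two derivatives, is at most a constant times its absolute value at $s=\theta$. With Lemma \ref{lem-Lambda}(ii), this gives (\ref{eq-envelope}) for $\xi_s$, and for $\gamma_s$ if $a\ne\frac12$. For $a=\frac12$ we write
\[\gamma_s=(\alpha(s)-1)\,u\,x_s-(1-u)\,x_s+\big(x_s+\ln(1-x_s)\big).\]
The first term and its two derivatives are $O(e^{-\lambda/2}x_\theta)=O(\rho+x_\theta^2)$. The second term and its two derivatives are $O(\rho)$, since $(1-u)x_\theta\le e^{-\theta}$. This proves the claim.

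Next, substitute $y=e^{-\theta}/(1-u)$, so that $\diff u=e^{-\theta}y^{-2}\diff y$ with $y>e^{-\theta}$, and $w=1+\theta+\ln y$. We have $\nu-\rho\le\ln(1+y)$, and for $a=\frac12$ also $\nu-\rho=O(y^2)$. Consequently
\begin{equation}\label{eq-nu}
\int\nu=O(\rho),\qquad\int\nu^2=O(\rho),\qquad\int\nu w=O\big((1+\lambda)\rho\big).
\end{equation}
Put $M=\frac1r\sum_i\nu(p_i)+\int\nu$. Then $M\ge\rho$ and $\EE M=O(\rho)$. On our event $M=O(1)$, because $\nu$ is tame and $\st{\ln(1-u)}=O(1)$.

\medskip\noindent\textit{Step 4: expanding $F/F_\infty$.}
By (\ref{eq-t}), (\ref{eq-envelope}) and the Cauchy--Schwarz inequality, $\st{\xi_t}=\st{\xi_\theta}+O(\sqrt{\eta M})$, and in particular $\st{\xi_t}$ is small. By (\ref{eq-h}), we have $L(t)=\Psi'(t)(1+O(e^{-\lambda}/\mu))$ and $\frac1r\ln(h(t)/b_r)=O(e^{-\lambda}/\mu)$. We insert these estimates, (\ref{eq-exact}) and (\ref{eq-h}) into (\ref{eq-ratio}). Recalling (\ref{eq-J}), we obtain
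\[\ln\frac F{F_\infty}=J(t)-\ln\big(1-\st{\xi_t}\big)+2a\st{\ln(1-x_t)}+O\Big(\frac\rho\mu\Big)=J(t)+\st{\gamma_t}+O\big(\st{\xi_\theta}^2+\eta M\big).\]
Now expand $J(t)$ and $\st{\gamma_t}$ around $\theta$, using Lemma \ref{lem-Lambda}(ii), (\ref{eq-t}) and (\ref{eq-envelope}). As $J(\theta)=\ln\Lambda(\lambda)$, this gives
\[R:=\ln\frac F{\Lambda(\lambda)F_\infty}=\st{\gamma_\theta}+\tau\st{\beta_1}\big(J'(\theta)+\st{\dot\gamma_\theta}\big)+O(T),\qquad\text{where }T=\st{\gamma_\theta}^2+\st{\xi_\theta}^2+\eta M.\]
The first term on the right is $O(M)$, the second is $O(\sqrt\eta M)$, and $T=O(1)$. Hence $R^2=O(T)$ and $e^R-1=R+O(T)$. Multiplying by (\ref{eq-Finf}), where $\st{\beta_0}=O(\sqrt\eta)$, we arrive at
\[\frac{F-\Lambda(\lambda)F_\infty}{\kappa\Lambda(\lambda)}=\st{\gamma_\theta}+\st{\beta_0}\st{\gamma_\theta}+\tau J'(\theta)\st{\beta_1}+\tau\st{\beta_1}\st{\dot\gamma_\theta}+O(T).\]

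We take expectations, using (\ref{eq-moments}), (\ref{eq-envelope}) and (\ref{eq-nu}). The first and third terms contribute $O(\rho/m)$. The second and fourth contribute $O((1+\lambda)\rho/m)$, which is $O(\rho\eta)$ because $\lambda\le100\ln m$. Finally, $\EE T=O(\rho\eta)$.

Since $\kappa\Lambda(\lambda)\asymp m\tau$ is bounded below and $\rho\eta\ge m^{-101}$, the discarded events are indeed negligible. Therefore $\EE F=\Lambda(\lambda)\,\EE F_\infty\cdot(1+O(\rho\eta))$, and the proposition follows from (\ref{eq-f}).
\end{proof}

\end{document}
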